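\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}

\title{Ramsey--Dirac theory for powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the solution of the P\'osa--Seymour conjecture, minimum degree $\frac{r}{r+1}n$ forces the $r$-th power of a Hamilton cycle in a large $n$-vertex graph. The corresponding Ramsey--Dirac problem asks for the threshold among graphs with independence number $o(n)$. Chen, Han, Tang and Yang proved that $(1-\frac1r+o(1))n$ suffices, and that this is sharp for $r=2,3$.

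We settle all remaining cases. The threshold is $(\frac{r+1}{r+3}+o(1))n$ for odd $r\ge5$ and $(\frac{3r+2}{3r+8}+o(1))n$ for even $r\ge4$. In both cases the constant is the Ramsey--Tur\'an density of $K_{r+4}$. We also show that minimum degree $(\frac r{r+2}+o(1))n$ suffices in graphs without linear bipartite holes, and that this is sharp for every even $r$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dirac~\cite{Dirac} proved that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. A central generalisation concerns the $r$-th power $C_n^r$ of a Hamilton cycle, in which any two vertices at distance at most $r$ along the cycle are joined. P\'osa (for $r=2$) and Seymour conjectured that $\delta(G)\ge\frac r{r+1}n$ forces $C_n^r$. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved this for large $n$.

The extremal graphs for this theorem have independent sets of linear size, so one expects a lower threshold once such sets are forbidden. For a fixed clique, this phenomenon is the subject of Ramsey--Tur\'an theory. For $q\ge3$, put
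\[
\rho_q=\frac{q-3}{q-1}\quad\text{if $q$ is odd},\qquad \rho_q=\frac{3q-10}{3q-4}\quad\text{if $q$ is even}.
\]
The Ramsey--Tur\'an theorem~\cite{ES,Sz,BE,EHSS} says that $n$-vertex $K_q$-free graphs with independence number $o(n)$ have at most $(\rho_q+o(1))n^2/2$ edges, and that this bound is attained.

Balogh, Molla and Sharifzadeh~\cite{BMS} began the study of spanning subgraphs under the same hypothesis, by determining the threshold for triangle factors. Knierim and Su~\cite{KS} showed that the threshold for $K_q$-factors is $1-2/q$ when $q\ge4$. Chen, Han, Wang and Yang~\cite{CHWY} extended this to a bound for general $H$-factors. Han, Im, Kim and Yang~\cite{HIKY} named the subject \emph{Ramsey--Dirac theory}, and developed it for hypertrees and loose cycles in hypergraphs.

For powers of Hamilton cycles, Staden and Treglown~\cite{ST} conjectured that $\delta(G)\ge(\frac12+o(1))n$ and $\alpha(G)=o(n)$ force $C_n^2$. Chen, Han, Tang and Yang~\cite{CHTY} confirmed this. They proved that $\delta(G)\ge(1-\frac1r+o(1))n$ and $\alpha(G)=o(n)$ force $C_n^r$ for every $r\ge2$. They also found a connectivity obstruction, which shows that their bound is sharp for $r=2,3$. To our knowledge, the threshold has remained open for every $r\ge4$. Our main result determines it.

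\begin{theorem}\label{thm:main}
For every integer $r\ge3$ and every $\mu>0$, there exists $\alpha>0$ such that the following holds for all sufficiently large $n$. If an $n$-vertex graph $G$ satisfies $\delta(G)\ge(\rho_{r+4}+\mu)n$ and $\alpha(G)\le\alpha n$, then $G$ contains $C_n^r$.
\end{theorem}

Here $\rho_{r+4}$ equals $\frac{r+1}{r+3}$ for odd $r$ and $\frac{3r+2}{3r+8}$ for even $r$. For $r=4,5,6$, the earlier bounds $\frac34,\frac45,\frac56$ are thus replaced by $\frac7{10},\frac34,\frac{10}{13}$. By Proposition~\ref{prop:lower} below, the constant is best possible for every $r\ge3$.

\subsection{Bipartite holes}

Let $\alpha^*(G)$ be the largest $t$ for which there are two sets of $t$ vertices, not necessarily disjoint, with no edge from one to the other. Then $\alpha(G)\le\alpha^*(G)$. Such bipartite holes were introduced by McDiarmid and Yolov~\cite{MY}, and \cite{HIKY} proposes their absence as the natural hypothesis for connected spanning subgraphs. Under this hypothesis the threshold drops further.

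\begin{theorem}\label{thm:holes}
For every integer $r\ge2$ and every $\mu>0$, there exists $\alpha>0$ such that the following holds for all sufficiently large $n$. If an $n$-vertex graph $G$ satisfies $\delta(G)\ge(\frac r{r+2}+\mu)n$ and $\alpha^*(G)\le\alpha n$, then $G$ contains $C_n^r$.
\end{theorem}

This is sharp for even $r$. For odd $r$ we do not determine the threshold under the hole condition: our results place it between $\frac{r-1}{r+1}$ and $\frac r{r+2}$. For the related model of randomly perturbed graphs, see Nenadov and Truji\'c~\cite{NT}.

\subsection{Lower bounds}

The first construction below is the obstruction from~\cite{CHTY}, included for completeness. The second is a modification without holes.

\begin{prop}\label{prop:lower}
Fix $r$ and $\mu,\alpha>0$, and let $n$ be large.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r\ge3$, then some $n$-vertex graph $G$ with $\delta(G)\ge(\rho_{r+4}-\mu)n$ and $\alpha(G)\le\alpha n$ contains no $C_n^r$.
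\item If $r\ge2$ is even, then some $n$-vertex graph $G$ with $\delta(G)\ge(\frac r{r+2}-\mu)n$ and $\alpha^*(G)\le\alpha n$ contains no $C_n^r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $\xi=1-\rho_{r+4}$, and note that $(1-\rho_r)(1-2\xi)=\xi$. Take a $K_r$-free graph on $b=\lfloor(1-2\xi)n\rfloor$ vertices with independence number $o(b)$ and $(\rho_r-o(1))b^2/2$ edges. Fix a small $\eta<\mu$. Repeatedly delete a vertex whose degree is less than $\rho_r-\eta$ times the current order. This stops within $\eta b$ steps, since otherwise the graph reached would violate the Ramsey--Tur\'an theorem. Call the resulting graph $H$.

Add two cliques $A$ and $C$ of nearly equal size, with no edges between them, so that there are $n$ vertices in all. Join both completely to $H$. Every vertex has at most $(\xi+\eta)n$ non-neighbours, and the independence number is $o(n)$. A copy of $C_n^r$ would contain a segment from $A$ to $C$ whose interior lies in $H$. Its ends are non-adjacent, so its interior has at least $r$ vertices. This gives a $K_r$ in $H$, a contradiction.

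(ii) Delete one edge from every triangle of $G(n,\log n/n)$. With high probability this gives a triangle-free graph $\Gamma$ with maximum degree $O(\log n)$ and $\alpha^*(\Gamma)\le\alpha n$. Split its vertices into nearly equal parts $A,C,B_1,\dots,B_{r/2-1}$. Add to $\Gamma$ the complete multipartite graph with classes $A\cup C,B_1,\dots,B_{r/2-1}$. Also add every pair inside $A$ or inside $C$ that has no common neighbour in $\Gamma$.

The resulting graph $G$ has the required minimum degree, and no triangle of $G[A\cup C]$ meets both $A$ and $C$. A clique has at most two vertices in each $B_i$. So in a copy of $C_n^r$, any $r+1$ consecutive vertices include three from $A\cup C$. Start such a window at a vertex of $A$ whose successor among $A\cup C$ lies in $C$. This gives a forbidden triangle.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

Our absorption scheme resembles that of Han, Im, Kim and Yang~\cite{HIKY}. A Ramsey-type hypothesis supplies an edge in large sets, but not a positive density of edges. They therefore construct absorbers one at a time for a random set $X$, and later cover the leftover vertices with the help of $X$. The minimum degree, through regularity, provides the dense structure at which paths are closed up. Our proof has a similar division of labour. In Theorem~\ref{thm:holes} we follow them in using the hole condition to cross between parts that the dense structure does not connect. Absorption goes back to~\cite{RRS}, and a path in which every vertex of a prescribed set is optional appears in~\cite{ABKP}.

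As in Erd\H os, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}, we distinguish regular pairs of density above $1/2$ from regular pairs of merely positive density. A clique of $G$ can be built by taking one or two vertices from each of several pairwise adjacent clusters, provided that the clusters used twice have pairwise density above $1/2$. We call such a choice of clusters a \emph{frame}. There are three tasks.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} Pass between any two frames of size $r+1$ by a bounded number of changes that the $r$-th power of a path can follow.
\item\label{A2} Find a fractional tiling of the clusters by frames of size $r+2$.
\item\label{A3} Embed the $r$-th power of a path along a sequence of frames, keeping its ends extendable.
\end{enumerate}

Task \ref{A1} is the main new step, and it is the only place where the full degree condition of Theorem~\ref{thm:main} is needed. We carry it out in Section~\ref{sec:connect}, by induction on the set of clusters used twice. For \ref{A2} we give a short fractional form of the augmentation argument of Knierim and Su~\cite{KS}.

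For \ref{A3}, a frame of size $r+1$ is too small, since winding around it requires a long path inside each cluster used twice. Winding around a frame of size $r+2$ requires only disjoint edges inside clusters. We therefore visit such a frame at bounded intervals, and we pause the embedding only there.

\section{Preliminary}\label{sec:prelim}

\subsection{Basics}

Constants in a hierarchy $a\ll b$ are chosen from right to left. We abbreviate $F\cup\{v\}$ and $F\setminus\{v\}$ to $F+v$ and $F-v$.

We prove both theorems together. \emph{Case 1} refers to Theorem~\ref{thm:main}, and \emph{Case 2} to Theorem~\ref{thm:holes}. Throughout, put
\[
M=r+1,\qquad
\sigma=\begin{cases}2&\text{in Case 1 with $M$ even},\\ 5/3&\text{in Case 1 with $M$ odd},\\ 1&\text{in Case 2},\end{cases}
\qquad \xi=\frac2{M+\sigma}.
\]
In both cases the degree hypothesis reads $\delta(G)\ge(1-\xi+\mu)n$.

If a graph has no path on $L$ vertices, then each of its subgraphs has a vertex of degree less than $L$. Such a graph is $L$-colourable and has at most $L$ edges per vertex. The next lemma is a version of a tree-embedding argument from~\cite{EHSS}.

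\begin{lemma}\label{lem:path}
For $L\ge2$ and $0<d<1$ there is $0<\kappa_0\le d/2$ with the following property. Let $U,T_1,\dots,T_t$ be non-empty vertex sets in a graph $G$, where $t\le2L$ and $|U|\ge\alpha(G)/\kappa_0$. Suppose that every vertex of $U$ has at least $(1+d)|T_j|/2$ neighbours in each $T_j$. Then $G[U]$ contains a path on $L$ vertices which has at least $\kappa_0|T_j|$ common neighbours in each $T_j$.
\end{lemma}

\begin{proof}
Put $\Delta=\lceil8Ld^{-2L}\rceil$ and $\kappa_0=\Delta^{-L}$. Let $F$ be a maximal spanning subgraph of $G[U]$ with maximum degree at most $\Delta$. The vertices of degree less than $\Delta$ in $F$ induce the same graph in $G$ as in $F$. So there are at most $\Delta\alpha(G)\le|U|/2$ of them, and $e(F)\ge\Delta|U|/4$.

Choose one vertex from each $T_j$, uniformly and independently, and let $U'$ be their common neighbourhood in $U$. Each edge of $F$ lies in $U'$ with probability at least $d^t$. Hence $\mathbb E\,e(F[U'])\ge2L|U|$. By repeatedly deleting an edge of a path, we see that $F[U']$ contains at least $e(F[U'])-L|U|$ paths on $L$ vertices. The expected number of these paths is therefore at least $|U|$.

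The graph $F$ has at most $|U|\Delta^L$ paths on $L$ vertices, so one of them lies in $U'$ with probability at least $\kappa_0$. This probability is the product of the proportions of its common neighbours in the sets $T_j$.
\end{proof}

\subsection{Regularity}

A pair $(V,V')$ is \emph{$\eps$-regular} if, for all $T\subseteq V$ and $T'\subseteq V'$ with $|T|\ge\eps|V|$ and $|T'|\ge\eps|V'|$, the density of $(T,T')$ is within $\eps$ of the density $p$ of $(V,V')$. For any such $T'$, all but at most $\eps|V|$ vertices of $V$ then have at least $(p-\eps)|T'|$ neighbours in $T'$. We use the degree form of Szemer\'edi's regularity lemma.

\begin{lemma}[see \cite{KoSi}]\label{lem:reg}
For every $\eps>0$ there is $k_0$ such that the following holds for every $d\in[0,1]$ and every graph $G$ on $n\ge k_0$ vertices. There are a partition $V_0,V_1,\dots,V_k$ of $V(G)$ with $k\le k_0$ and a spanning subgraph $G'$ such that:
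\begin{itemize}
\item $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|$;
\item $d_{G'}(v)\ge d_G(v)-(d+\eps)n$ for every vertex $v$;
\item each of $V_1,\dots,V_k$ is independent in $G'$, and any two of them form an $\eps$-regular pair in $G'$ whose density is $0$ or at least $d$.
\end{itemize}
\end{lemma}

\subsection{Frames}

A \emph{cost graph} is a finite set $R$ with a symmetric function $c:R\times R\to\{0,\frac12,1\}$ such that $c(v,v)=1$. Vertices $u,v$ are \emph{adjacent} if $c(u,v)\le\frac12$, and \emph{strongly adjacent} if $c(u,v)=0$. In particular, every vertex is a non-neighbour of itself. \emph{Cliques} and \emph{strong cliques} are defined accordingly.

The cost graph is \emph{$h$-bounded} if $\sum_uc(v,u)\le h$ for every $v$. It is \emph{rich} if it is $h$-bounded for some $h$ with
\[
2|R|>(M+\sigma)h.
\]

\begin{defn}
A \emph{frame} is a pair $K=(D,S)$ of disjoint sets such that $D\cup S$ is a clique and $D$ is a strong clique. We regard $K$ as a multiset, or as a vector indexed by $R$, in which the \emph{doubles} $D$ have multiplicity two and the \emph{singles} $S$ have multiplicity one. It is a \emph{$j$-frame} if $2|D|+|S|=j$.
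\end{defn}

Every submultiset of a frame is a frame. We write $c(K,u)=2\sum_{z\in D}c(z,u)+\sum_{y\in S}c(y,u)$.

\begin{lemma}\label{lem:augment}
Let $K=(D,S)$ be a frame and suppose that $c(K,u)<2$. Then $K+u$ is a frame, or $K-y+2u$ is a frame for some $y\in S$. Consequently, if $R$ is $h$-bounded, then every $U\subseteq R$ with $2|U|>(j-1)h$ contains a $j$-frame.
\end{lemma}

\begin{proof}
If $u$ is adjacent to all of $D\cup S$, then $K+u$ is a frame. Otherwise $u$ has a non-neighbour $y$, which must lie in $S$. The other terms of $c(K,u)$ sum to less than $1$. So $u$ is strongly adjacent to all of $D$ and adjacent to all of $S-y$, and $K-y+2u$ is a frame.

A frame $K$ of size at most $j-1$ satisfies $\sum_{u\in U}c(K,u)\le(j-1)h<2|U|$. So we can apply the first assertion $j$ times inside $U$, starting with the empty frame.
\end{proof}

A \emph{move} is one of the following changes between two $M$-frames, made in either direction.
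\begin{align*}
\text{\emph{Exchange}:}\quad&(D,S+u)\longleftrightarrow(D,S+v).\\
\text{\emph{Split}:}\quad&(D+v,S)\longleftrightarrow(D,S+v+u).\\
\text{\emph{Jump} (only in Case 2):}\quad&(D+v,S)\longleftrightarrow(D+v',S),\quad v\ne v'.
\end{align*}

\subsection{Itineraries}

\begin{defn}
A \emph{state} is a word that lists an $M$-frame or an $(M+1)$-frame in some order. A \emph{period} is a state of length $M+1$ in which the two copies of each double are next to each other. An \emph{itinerary} is a sequence of at least two states that begins and ends with a period, such that each state arises from its predecessor by
\begin{itemize}
\item making no change, or
\item inserting or deleting one letter, or
\item making a move in place, which overwrites one letter (two letters for a jump).
\end{itemize}
We require a period to occur between any two jumps. The \emph{word} of the itinerary $a_1,\dots,a_j$ is $a_1^4\cdots a_j^4$, in which each state is written four times.
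\end{defn}

The word tells us which cluster receives each vertex of the $r$-th power of a path. Two distinct positions are \emph{near} if they are at distance at most $r$. Join near positions that carry the same letter, and call the components \emph{blocks}. A block is \emph{trivial} if it has one position. Two blocks are \emph{neighbours} if a position of one is near a position of the other.

Suppose that a jump from $a$ to $b$ replaces $v$ by $v'$. The last $v$ in $a^4$ and the first $v'$ in $b^4$ form a \emph{link}. The two blocks containing these positions are called \emph{linked}, and are \emph{partners} of each other.

\begin{lemma}\label{lem:word}
The word of an itinerary has the following properties.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item\label{B1} Near positions in one block are consecutive elements of that block.
\item\label{B2} Near positions in different blocks carry adjacent letters, unless they form a link. These letters are strongly adjacent if, in addition, both blocks are non-trivial.
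\item\label{B3} No block crosses the gap between two consecutive copies of a period.
\item\label{B4} A link joins the last position of a non-trivial block to the first position of another, and is the only near pair between them. Blocks belonging to different links are distinct and are not neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $3r+1$ consecutive positions lie in a subword $a^4b^4$, where $a,b$ are consecutive states.

Suppose first that this step is not a jump. Then any $M$ consecutive letters of $a^4b^4$ form a submultiset of $a$ or of $b$. This is clear if at most one letter is overwritten. For an insertion or deletion, view the shorter state as the longer one with a blank. At most one blank lies between $M$ consecutive letters, so they occupy distinct places of the longer state.

Hence no letter occurs three times among $M$ consecutive positions, and distinct letters in near positions are adjacent. Also, a letter repeated in near positions is a double of $a$ or $b$. The doubles of one of $a,b$ include those of the other, so together they form a strong clique.

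Suppose next that the step is a jump from $v$ to $v'$. The link is then the only near pair of $a^4b^4$ with letters $v,v'$. The same conclusions hold, except for the pair of letters $v,v'$.

Now \ref{B1} and the first part of \ref{B2} follow. For the second part, take for each of the two positions a near position with the same letter. All four positions lie among $3r+1$ consecutive ones, so both letters are doubles of the corresponding $a$ or $b$.

Equal letters in consecutive copies of a period are at distance at least $M>r$, which gives \ref{B3}. The first sentence of \ref{B4} follows from the description of a jump. The second follows from \ref{B3}, since four copies of a period separate any two links.
\end{proof}

The \emph{left port} of the word consists of all blocks in the first copy of the initial period, together with the non-trivial blocks in the second copy. The \emph{right port} is defined symmetrically.

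If one itinerary ends with the period with which another begins, then their concatenation is an itinerary. By \ref{B3}, concatenation does not change the blocks.

\section{A proof of the main theorems}\label{sec:main}

We state one lemma for each of \ref{A1}--\ref{A3}. The first is proved in Section~\ref{sec:connect}.

\begin{lemma}\label{lem:itinerary}
There is $L=L(r)\ge8(M+1)$ such that the following holds in every rich cost graph. For any periods $\pi,\pi'$ and any $M$-frame $K$, there is an itinerary from $\pi$ to $\pi'$ which includes an ordering of $K$ and whose word has length at most $L$.
\end{lemma}

The second is proved in Section~\ref{sec:tiling}.

\begin{lemma}\label{lem:tiling}
Let $R$ be a cost graph and let $j\ge2$. Suppose that $\lambda:R\to[0,\infty)$ satisfies $\sum_u\lambda(u)c(v,u)\le2\lambda(R)/j$ for every $v\in R$. Then $\lambda$ is a non-negative linear combination of $j$-frames.
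\end{lemma}

For the third, say that a cost graph $R$ \emph{describes} disjoint clusters $(V_i)_{i\in R}$ in $G$ if the following holds in some spanning subgraph of $G$. Adjacent vertices give $\eps$-regular pairs of density at least $d$, and for strongly adjacent vertices the density is at least $\frac12+d$.

\begin{lemma}\label{lem:embed}
Let $0<1/m\ll\eps\ll\kappa\ll d,1/L$. Suppose that $R$ describes clusters of size $m$ in $G$ and that $\alpha(G)\le\eps m$. In Case 2, suppose also that $\alpha^*(G)\le\eps m$. Let $\cI,\cJ$ be disjoint sets of blocks of the word of an itinerary, with at most $2L$ positions in total, such that:
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item\label{C1} No non-trivial block of $\cI$ is a neighbour of a trivial block of $\cJ$.
\item\label{C2} Every linked block of $\cI\cup\cJ$ lies in $\cI$, has its partner in $\cI$, and has no neighbour in $\cJ$.
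\end{enumerate}
For each $Q\in\cI\cup\cJ$, let $T_Q$ be a set of at least $\sqrt\eps m$ vertices in the cluster named by the letter of $Q$.

Then there is an injection $\varphi$ from the positions of $\cI$ to $V(G)$ which maps each $Q\in\cI$ into $T_Q$ and maps near pairs to edges. Moreover, for each $Q\in\cJ$, at least $\kappa|T_Q|$ vertices of $T_Q$ lie outside the image of $\varphi$ and are joined to all of $\varphi(Q')$ for every neighbour $Q'\in\cI$ of $Q$.
\end{lemma}

\begin{proof}
Take $\kappa_0$ from Lemma~\ref{lem:path}. We first embed the trivial blocks of $\cI$, then its other unlinked blocks, and finally its linked blocks, in pairs.

Each block $Q\in\cI\cup\cJ$ not yet embedded has a \emph{current set}, initially $T_Q$. When an unlinked block is embedded, we intersect the current set of each of its unembedded neighbours with the common neighbourhood of its image. Each intersection will retain a proportion at least $\kappa_0$. So the current set of $Q$ always has size at least $\kappa_0^{2L}|T_Q|\ge2\kappa|T_Q|\ge\eps m$.

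Suppose that $Q$ is unlinked and is next to be embedded. Discard from its current set the vertices already used. Also discard each vertex whose proportion of neighbours in the current set of some unembedded neighbour of $Q$ is more than $\eps$ below the density of the corresponding pair. By \ref{B2} and regularity, the remaining set $U$ satisfies
\[
|U|\ge2\kappa\sqrt\eps m-2L-2L\eps m\ge\kappa\sqrt\eps m\ge\alpha(G)/\kappa_0.
\]
If $Q$ is trivial, any vertex of $U$ will do, as $d-\eps\ge\kappa_0$. If $Q$ is non-trivial, then all its unembedded neighbours are non-trivial, by \ref{C1} and the order of embedding. By \ref{B2}, the corresponding densities are at least $\frac12+d$. By Lemma~\ref{lem:path}, applied with $2L$ in place of $L$ (we choose $\kappa_0$ accordingly), $U$ contains a path on $|Q|$ vertices that retains the required proportions. By \ref{B1}, we may map $Q$ along this path.

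Finally, let $Q,Q'$ be partners. By \ref{B4} and \ref{C2}, all their other neighbours in $\cI\cup\cJ$ have been embedded. Let $U,U'$ be the unused parts of their current sets, which lie in different clusters. The vertices of $U$ that do not end a path on $|Q|$ vertices in $G[U]$ induce a $2L$-colourable graph, so there are at most $2L\eps m$ of them. Hence more than $\eps m\ge\alpha^*(G)$ vertices of $U$ end such a path. The same holds for $U'$ and $|Q'|$. An edge between the two sets of ends gives an embedding of $Q\cup Q'$, by \ref{B1} and \ref{B4}.

Removing the at most $2L$ used vertices from the current sets of $\cJ$ gives the last assertion.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:holes}]
We may assume $\mu<\xi$. Take $L$ from Lemma~\ref{lem:itinerary}, and choose
\[
0<1/n\ll\alpha\ll1/k_0\ll\eps\ll\zeta\ll\gamma,\kappa\ll d\ll\mu,1/L.
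\]
Apply Lemma~\ref{lem:reg} and let $m=|V_1|$. Note that $\alpha n\le\eps m$. Define a cost graph on $R=[k]$ as follows. Put $c(i,j)=1$ if $i=j$ or if $(V_i,V_j)$ has density $0$ in $G'$. Put $c(i,j)=0$ if this density is at least $\frac12+d$. Otherwise put $c(i,j)=\frac12$. Then $R$ describes the clusters.

The density of $(V_i,V_j)$ in $G'$ is at most $1-c(i,j)+d$. Averaging the $G'$-degrees over $V_i$ gives
\[
(1-\xi+\mu-d-\eps)n\le\eps n+m\sum_j\bigl(1-c(i,j)+d\bigr).
\]
As $n\ge km$, it follows that $R$ is $h$-bounded for $h=(\xi-\mu/2)k$. Consequently,
\begin{equation}\label{eq:rich}
2|R'|>(M+\sigma)h\quad\text{for every $R'\subseteq R$ with $|R'|\ge(1-\mu/4)k$},
\end{equation}
and every such $R'$ is rich. For $v\in V(G)$, let $U_v=\{i\in R:|N_G(v)\cap V_i|\ge dm\}$. Since $d_G(v)\le|U_v|m+(d+\eps)n$, we have $|U_v|\ge k-h$.

Form $X$ by taking $\lfloor\gamma m\rfloor$ random vertices from each of $V_1,\dots,V_k$. By the Chernoff bound for the hypergeometric distribution, we can fix a choice with $|N_G(v)\cap X\cap V_i|\ge d\gamma m/2$ for all $v\in V(G)$ and $i\in U_v$. Let $X_0\subseteq X$ contain $\lceil\zeta m\rceil$ vertices of each cluster, and put $X_1=X\setminus X_0$.

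\medskip\noindent\textbf{Partial copies.}
A \emph{partial copy} of an itinerary consists of:
\begin{itemize}
\item an injection from the positions outside the two ports to $V(G)$, which maps near pairs to edges and each position into the cluster named by its letter;
\item for each port block $Q$, a \emph{candidate set} of at least $\kappa\zeta m$ unused vertices in its cluster, all joined to the image of every embedded position that is near a position of $Q$.
\end{itemize}
By Lemma~\ref{lem:augment} there is a period $\pi_0$. Apply Lemma~\ref{lem:embed} to the itinerary $(\pi_0,\pi_0)$, with $\cJ$ consisting of both ports and $\cI$ of all other blocks. Take $T_Q=V_i\cap X_0$ for blocks of the left port and $T_Q=V_i\setminus X$ for the rest, where $i$ is the letter of $Q$. This gives our first partial copy. No vertex of $X_0$ will be used until the cycle is closed.

A partial copy can be \emph{extended} as follows. Append an itinerary that starts with the current final period and whose word has length at most $L$. For each new block, specify a \emph{target set} of at least $\zeta m$ unused vertices in its cluster, avoiding $X_0$. Apply Lemma~\ref{lem:embed}, with $\cJ$ the new right port and with $\cI$ consisting of the old right port and the other new blocks. The old port uses its candidate sets, which are large enough as $\kappa\zeta\ge\sqrt\eps$.

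Conditions \ref{C1} and \ref{C2} follow from \ref{B3} and the definition of a port. Every old position near a new position lies in the old right port. So we obtain a partial copy of the longer itinerary. An extension uses at most $2L$ vertices, and the new candidate sets lie inside the target sets.

A \emph{slot} for $y\in V(G)$ is an interval of $2r$ embedded positions whose images all lie in $N_G(y)$.

\begin{claim}\label{cl:slots}
Let $\beta\ge d\gamma/4$, and let $Y\subseteq V(G)$ satisfy $|Y|\le\beta\mu n/(40L)$. Let $P$ be a set of unused vertices which avoids $X_0$ and contains the candidate sets of the right port. Suppose that $|P\cap V_i|\ge\beta m$ for all $i\in R$, and that $|N_G(y)\cap P\cap V_i|\ge\beta m$ for all $y\in Y$ and $i\in U_y$.

Then the partial copy can be extended so that the vertices of $Y$ have pairwise disjoint new slots. All new vertices and candidate sets lie in $P$, and at most $\beta m$ new vertices lie in any one cluster.
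\end{claim}

\begin{proof}
We make one extension for each $y\in Y$. Call $i$ \emph{full} if at least $\beta m/2$ vertices of $P\cap V_i$ have been used. The set $Z$ of full indices always satisfies $|Z|\le4L|Y|/(\beta m)\le\mu k/4$. By \eqref{eq:rich},
\[
2|U_y\setminus Z|\ge2|R\setminus Z|-2h>(M-1)h.
\]
So Lemma~\ref{lem:augment} gives an $M$-frame $K$ in $U_y\setminus Z$. It also gives a period $\pi'$ in $R\setminus Z$. Let $\pi$ be the current final period, and let $R'$ consist of $R\setminus Z$ and the letters of $\pi$. Apply Lemma~\ref{lem:itinerary} in $R'$ to $\pi,\pi',K$, and mark $2r$ consecutive positions within the four copies of the ordering of $K$.

A block with letter $i$ gets as its target the unused vertices of $P\cap V_i$. If it contains a marked position, we restrict this target to $N_G(y)$.

Each $i\in R'$ was not full at the start of this extension or of the preceding one. So at most $\beta m/2+2L$ vertices of $P\cap V_i$ are used, and all targets have size at least $\zeta m$. The extension creates a slot for $y$. It uses only clusters of $R'$, and leaves at most $\beta m/2+4L\le\beta m$ used vertices in each of their sets $P\cap V_i$.
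\end{proof}

\noindent\textbf{Slots for $X$.}
Apply Claim~\ref{cl:slots} with $Y=X$, with $\beta=d/2$, and with $P$ the set of unused vertices outside $X$. Now every vertex of $X$ has a slot, and $X$ is still unused.

\medskip\noindent\textbf{Covering almost all vertices.}
Let $\lambda(i)$ be the number of unused vertices in $V_i\setminus X$, minus $2\zeta m$. Then $(1-d)m\le\lambda(i)\le m$. Since $\xi\le2/(M+1)$, every $i$ satisfies
\[
\sum_j\lambda(j)c(i,j)\le hm\le\xi(1-d)km\le\frac{2\lambda(R)}{M+1}.
\]
By Lemma~\ref{lem:tiling}, we can write $\lambda=\sum_Kx_KK$ with $x_K\ge0$, where $K$ runs over the at most $k^{M+1}$ frames of size $M+1$.

For each such $K$ in turn, choose a period $\pi_K$ listing $K$. Extend by an itinerary from Lemma~\ref{lem:itinerary} that ends at $\pi_K$. Then extend $\lfloor x_K/8\rfloor$ times by $(\pi_K,\pi_K)$. As targets, always use all unused vertices of $V_i\setminus X$. In total this stage uses $\lambda(i)+O(Lk^{M+1})$ vertices of $V_i$. So the targets always have size at least $\zeta m$, and at the end each $V_i\setminus X$ has at most $3\zeta m$ unused vertices.

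\medskip\noindent\textbf{Slots for the leftover vertices.}
Extend once by $(\pi,\pi)$, where $\pi$ is the current final period, with targets $V_i\cap X_1$. All candidate sets now lie in $X$. Let $Y$ be the set of unused vertices outside $X$, including those of $V_0$. Then $|Y|\le4\zeta n$. Apply Claim~\ref{cl:slots} to $Y$, with $\beta=d\gamma/4$ and with $P$ the set of unused vertices of $X_1$.

\medskip\noindent\textbf{Closing the cycle.}
Extend by an itinerary from Lemma~\ref{lem:itinerary} that ends at $\pi_0$, using the unused vertices of $V_i\cap X_1$ as targets. Now read the word cyclically. The only new near pairs join the last copy of $\pi_0$ to the first, and both copies lie in the ports.

The two ports together form a set of blocks within four consecutive copies of $\pi_0$. So Lemma~\ref{lem:embed}, with $\cJ=\emptyset$, embeds them into their candidate sets. We obtain the $r$-th power of a cycle which covers every vertex outside $X\cup Y$.

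Each uncovered vertex has its own slot, and the slots are disjoint. Insert every uncovered vertex in the middle of its slot. It is joined to its $r$ predecessors and its $r$ successors, and no distance between old vertices decreases. The result is a copy of $C_n^r$.
\end{proof}

\section{Finding a fractional tiling}\label{sec:tiling}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Among the non-negative combinations $\nu=\sum_Kx_KK$ of $j$-frames with $\nu\le\lambda$, choose one that maximises $\nu(R)$. Suppose that $\omega=\lambda-\nu$ is non-zero, and let $U$ be its support. By maximality, $U$ contains no $j$-frame.

Suppose that $\sum_u\omega(u)c(v,u)\le2\omega(R)/j$ for all $v\in U$. Then every frame $K$ in $U$ of size less than $j$ satisfies $\sum_u\omega(u)c(K,u)<2\omega(R)$. By Lemma~\ref{lem:augment}, $U$ then contains a frame of the next size. Repeating this gives a $j$-frame in $U$, which is impossible.

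Hence some $v\in U$ has $\sum_u\omega(u)c(v,u)>2\omega(R)/j$. By the hypothesis on $\lambda$,
\[
\sum_Kx_Kc(K,v)=\sum_u\nu(u)c(v,u)<\frac{2\nu(R)}j=2\sum_Kx_K.
\]
So some $K$ with $x_K>0$ has $c(K,v)<2$. Lemma~\ref{lem:augment} gives a $(j+1)$-frame $K^+$ which exceeds $K$ only at $v$. Deleting each of the $j+1$ elements of $K^+$ in turn gives $j$-frames whose sum is $jK^+$. Thus, for small $\theta>0$, the vector $\nu+\theta(K^+-K)$ is a non-negative combination of $j$-frames. It is at most $\lambda$ and has total $\nu(R)+\theta$, a contradiction.
\end{proof}

\section{Finding a short itinerary}\label{sec:connect}

Let $R$ be a rich cost graph, with $h$ as in the definition. Write $\|U\|=|U|/h$ and $N=\|R\|$, so that $2N>M+\sigma\ge M+1$. The non-neighbours of a vertex form a set of measure at most $1$. So the greedy algorithm gives:
\begin{equation}\label{eq:greedy}
\text{if $\|U\|>j-1$, then every clique in $U$ of size at most $j$ extends to a $j$-clique in $U$.}
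\end{equation}
For $F\subseteq R$, let $A(F)$ be the set of vertices adjacent to all of $F$, and let $B(F)\subseteq A(F)$ be the set of vertices strongly adjacent to all of $F$. Every $u$ satisfies $2-\mathbf 1_{A(F)}(u)-\mathbf 1_{B(F)}(u)\le2\sum_{z\in F}c(z,u)$. Summing over $u$ gives
\begin{equation}\label{eq:AB}
\|A(F)\|+\|B(F)\|\ge2N-2|F|.
\end{equation}
We first record a standard fact about ordinary cliques.

\begin{lemma}\label{lem:cliques}
If $\|U\|>s$, then any $s$-clique in $U$ can be turned into any other, through $s$-cliques in $U$, by at most $3^s$ replacements of one vertex.
\end{lemma}

\begin{proof}
This is clear for $s\le1$. Let $s\ge2$, and pick vertices $u,u'$ in the two cliques. They have a common neighbour $w\in U$. By \eqref{eq:greedy}, extend $\{u,w\}$ and $\{w,u'\}$ to $s$-cliques. Now apply induction to the neighbourhoods in $U$ of $u$, of $w$ and of $u'$, each of which has measure greater than $s-1$.
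\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:connect}
In a rich cost graph, any two $M$-frames are joined by a sequence of moves whose length is bounded in terms of $M$.
\end{lemma}

\begin{proof}
For a strong clique $D$ with $2|D|\le M$, let $\cK(D)$ be the set of $M$-frames whose doubles include $D$. Put $t=|D|$ and $s=M-2t$. By \eqref{eq:AB},
\begin{equation}\label{eq:ABD}
\|A(D)\|+\|B(D)\|>s+1.
\end{equation}
The set $\cK(D)$ is non-empty. To see this, we may take $D$ maximal subject to $2|D|\le M$. Then $s\le1$ or $B(D)=\emptyset$. In either case \eqref{eq:ABD} and \eqref{eq:greedy} give an $s$-clique in $A(D)$.

We prove by induction on $s$ that any two frames of $\cK(D)$ are joined by a number of moves bounded in terms of $s$. The intermediate frames need not lie in $\cK(D)$. The lemma is the case $D=\emptyset$.

If $s\le1$, then one exchange suffices. Let $s\ge2$. If $B(D)=\emptyset$, then every frame of $\cK(D)$ has doubles exactly $D$. Since $\|A(D)\|>s$, Lemma~\ref{lem:cliques} applies. So assume $B(D)\ne\emptyset$.

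\begin{claim}\label{cl:down}
Every frame of $\cK(D)$ is within $3^s+1$ moves of $\cK(D+u)$ for some $u\in B(D)$.
\end{claim}

\begin{proof}
It is enough to consider a frame $(D,S)$. We shall reach by exchanges a frame $(D,S')$ such that $S'$ contains some $u\in B(D)$. Reversing a split then makes $u$ a double. If $\|A(D)\|>s$, this is possible by \eqref{eq:greedy} and Lemma~\ref{lem:cliques}.

Otherwise $\|B(D)\|>1$ by \eqref{eq:ABD}. Extend $S$ to a maximal clique $T$ in $A(D)$, and let $j=|T|$. We count non-neighbours of $T$, as is done for triangle components in~\cite{ABH}. Every vertex of $A(D)$ has a non-neighbour in $T$. If every vertex of $B(D)$ had at most $s-2$ neighbours in $T$, then we would have
\[
j\ge\|A(D)\|+(j-s+1)\|B(D)\|>(s+1)+(j-s),
\]
which is false. So some $u\in B(D)$ is adjacent to all of an $(s-1)$-set $S_0\subseteq T$. At most $s-1$ exchanges inside $T$ turn $S$ into a set containing $S_0$, and at most one more gives $S_0+u$.
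\end{proof}

For strong cliques $F,F'$ of size $t+1$, write $F\sim F'$ if some frame of $\cK(F)$ is within three moves of some frame of $\cK(F')$. By Claim~\ref{cl:down} and the induction hypothesis, it remains to prove the following. For distinct $v,v'\in B(D)$, the sets $D+v$ and $D+v'$ are joined by a chain of at most six $\sim$-steps.

Put $W=A(D+v+v')$ and $W^+=B(D+v+v')$. By \eqref{eq:AB},
\begin{equation}\label{eq:W}
\|W\|+\|W^+\|>s+\sigma-4\ge s-3.
\end{equation}

\begin{claim}\label{cl:easy}
For every strong $t$-clique $D$ and all distinct $v,v'\in B(D)$, at most two $\sim$-steps join $D+v$ to $D+v'$ if one of the following holds.
\begin{enumerate}[label=\textup{\textbf{D\arabic*}}]
\item\label{D1} $W^+\ne\emptyset$.
\item\label{D2} The vertices $v,v'$ are adjacent, or we are in Case 2.
\item\label{D3} $W$ contains an $(s-1)$-clique.
\end{enumerate}
\end{claim}

\begin{proof}
If $s\le3$ or $W^+=\emptyset$, then \eqref{eq:W} and \eqref{eq:greedy} give an $(s-2)$-clique $S\subseteq W$. If moreover $v,v'$ are adjacent, then
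\begin{equation}\label{eq:twosplits}
(D+v,S)\longleftrightarrow(D,S+v+v')\longleftrightarrow(D+v',S).
\end{equation}
It follows that $D+v\sim D+v'$ whenever $v,v'$ are strongly adjacent. For $s\le3$ use \eqref{eq:twosplits}, and for $s\ge4$ use any frame of $\cK(D+v+v')$.

Under \ref{D1}, any $u\in W^+$ therefore gives $D+v\sim D+u\sim D+v'$. Under \ref{D2}, we may now assume $W^+=\emptyset$. We then use \eqref{eq:twosplits}, or a jump between its two ends. Under \ref{D3}, take an $(s-1)$-clique $S\subseteq W$ and a vertex $y\in S$. Then
\[
(D+v,S-y)\longleftrightarrow(D,S+v)\longleftrightarrow(D,S+v')\longleftrightarrow(D+v',S-y).\qedhere
\]
\end{proof}

We may assume that none of \ref{D1}--\ref{D3} holds for our $D,v,v'$. So we are in Case 1 and $W^+=\emptyset$. If $M$ were even, then \eqref{eq:W} would give $\|W\|>s-2$, and \ref{D3} would hold. Hence $M$ is odd, $s\ge3$, and
\begin{equation}\label{eq:odd}
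2N>2t+s+\tfrac53,\qquad\|W\|>s-\tfrac73.
\end{equation}
In this last case we find a route that temporarily gives up one of the doubles in $D$.

As $N>t+2$, averaging gives a vertex $y$ whose costs to the $t+2$ vertices of $D+v+v'$ sum to less than $1$. Since $W^+=\emptyset$, exactly one of these vertices, say $z$, has $c(y,z)=\frac12$. All the others are strongly adjacent to $y$. In particular, $y\in W$.

If $z\in\{v,v'\}$, then $y\in B(D)$ and $y$ is adjacent to both $v$ and $v'$. Two applications of \ref{D2} finish the proof.

So let $z\in D$, and put $E=D-z$ and $D'=E+y$. Then $D'$ is a strong $t$-clique and $v,v'\in B(D')$. The adjacent vertices $z,y$ lie in both $B(E+v)$ and $B(E+v')$. By \ref{D2}, at most two steps join $D+v$ to $D'+v$, and at most two steps join $D+v'$ to $D'+v'$. Hence, by \ref{D1}, it suffices to show that $B(D'+v+v')\ne\emptyset$.

Suppose that this set is empty. Put $F=E+v+v'$ and $J=A(F+y+z)$. No vertex of $B(F)$ is strongly adjacent to $y$. None is strongly adjacent to $z$ either, as $W^+=\emptyset$. An $(s-2)$-clique in $J$ would form, with $y$, an $(s-1)$-clique in $W$. Since \ref{D3} fails, \eqref{eq:greedy} gives
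\begin{equation}\label{eq:J}
\|J\|\le s-3.
\end{equation}
By \eqref{eq:odd} and \eqref{eq:J}, we have $\|W\setminus J\|>\frac23$. The set $W\setminus J$ consists of non-neighbours of $y$. Thus $2c(y,u)\ge\mathbf 1_{B(F)}(u)+\mathbf 1_{W\setminus J}(u)$ for all $u$, and summing gives
\begin{equation}\label{eq:BF}
\|B(F)\|<\tfrac43.
\end{equation}
On the other hand, every $u\in A(F)$ satisfies
\[
c(y,u)+c(z,u)\ge1+\tfrac12\mathbf 1_{B(F)}(u)-\mathbf 1_J(u).
\]
Indeed, one of the two costs is $1$ if $u\notin J$, and both are at least $\frac12$ if $u\in B(F)$. As $|F|=t+1$, \eqref{eq:AB} and \eqref{eq:odd} give $\|A(F)\|+\|B(F)\|>s-\frac13$. Summing over $A(F)$ and using \eqref{eq:J} and \eqref{eq:BF}, we obtain
\[
2\ge\bigl(\|A(F)\|+\|B(F)\|\bigr)-\tfrac12\|B(F)\|-\|J\|>\bigl(s-\tfrac13\bigr)-\tfrac23-(s-3)=2.
\]
This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:itinerary}]
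Deleting a letter from a state of length $M+1$ and inserting it elsewhere takes two permitted steps. So any two orderings of the same $(M+1)$-frame are joined by at most $2(M+1)$ steps.

Start at $\pi$ and delete a letter. By Lemma~\ref{lem:connect}, boundedly many moves, made in place, lead to an ordering of $K$. Boundedly many more lead to an $M$-frame contained in the frame of $\pi'$. Insert the missing letter and reorder to obtain $\pi'$.

It remains to separate the jumps by periods. Let $K'$ be the frame reached by a jump. Since $\sum_uc(K',u)\le Mh<2|R|$, some $u$ has $c(K',u)<2$. By Lemma~\ref{lem:augment}, at most one exchange followed by one insertion leads to an $(M+1)$-frame. Reorder it into a period, and then retrace these steps. We add such a detour after every jump. The result is an itinerary whose length is bounded in terms of $r$.
\end{proof}

\begin{thebibliography}{99}
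\bibitem{ABH} P.~Allen, J.~B\"ottcher and J.~Hladk\'y, Filling the gap between Tur\'an's theorem and P\'osa's conjecture, \emph{J. Lond. Math. Soc.} 84 (2011).
\bibitem{ABKP} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and Y.~Person, Tight Hamilton cycles in random hypergraphs, \emph{Random Structures Algorithms} 46 (2015).
\bibitem{BMS} J.~Balogh, T.~Molla and M.~Sharifzadeh, Triangle factors of graphs without large independent sets and of weighted graphs, \emph{Random Structures Algorithms} 49 (2016).
\bibitem{BE} B.~Bollob\'as and P.~Erd\H os, On a Ramsey--Tur\'an type problem, \emph{J. Combin. Theory Ser. B} 21 (1976).
\bibitem{CHTY} M.~Chen, J.~Han, Y.~Tang and D.~Yang, On powers of Hamilton cycles in Ramsey--Tur\'an theory, \emph{SIAM J. Discrete Math.} 38 (2024).
\bibitem{CHWY} M.~Chen, J.~Han, G.~Wang and D.~Yang, $H$-factors in graphs with small independence number, \emph{J. Combin. Theory Ser. B} 169 (2024).
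\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952).
\bibitem{EHSS} P.~Erd\H os, A.~Hajnal, V.~T.~S\'os and E.~Szemer\'edi, More results on Ramsey--Tur\'an type problems, \emph{Combinatorica} 3 (1983).
\bibitem{ES} P.~Erd\H os and V.~T.~S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970.
\bibitem{HIKY} J.~Han, S.~Im, J.~Kim and D.~Yang, Ramsey--Dirac theory for bounded degree hypertrees, arXiv preprint, 2024.
\bibitem{KS} C.~Knierim and P.~Su, $K_r$-factors in graphs with low independence number, \emph{J. Combin. Theory Ser. B} 148 (2021).
\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998).
\bibitem{KoSi} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, 1996.
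\bibitem{MY} C.~McDiarmid and N.~Yolov, Hamilton cycles, minimum degree, and bipartite holes, \emph{J. Graph Theory} 86 (2017).
\bibitem{NT} R.~Nenadov and M.~Truji\'c, Sprinkling a few random edges doubles the power, \emph{SIAM J. Discrete Math.} 35 (2021).
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{ST} K.~Staden and A.~Treglown, The bandwidth theorem for locally dense graphs, \emph{Forum Math. Sigma} 8 (2020).
\bibitem{Sz} E.~Szemer\'edi, On graphs containing no complete subgraph with 4 vertices (in Hungarian), \emph{Mat. Lapok} 23 (1972).
\end{thebibliography}

\end{document}
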